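# Certifying Proximal Inference for Total and Path-Specific Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proximal causal inference removes unmeasured confounding with the help of two proxy variables. It rests on ignorability, exclusion and completeness conditions that refer to the hidden confounder and are generally regarded as untestable. We show that, for almost every treatment mechanism, conditions on the observed law can replace all of them. Let any pre-treatment covariates be put forward as proxies, and leave the hidden variables unrestricted. We give an observable condition under which every solution of the bridge equation yields the causal effect, except at finitely many values of the additive intercept of the propensity score. The result is nonparametric and allows continuous confounders. For discrete data the condition is also necessary. It holds generically in the standard proximal model once the treatment proxy has one more level than the confounder, so a single valid pair of proxies can be found among arbitrarily many invalid ones. We extend certification to path-specific effects with any number of mediators. This is impossible in the existing design, and becomes possible when proxies may act on the mediators. Finally, we construct confidence sets for total effects that have finite-sample coverage outside a set of intercepts of prescribed measure and shrink at rate $n^{-1/2}$ when some pair of proxies passes our checks.

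## 1 Introduction

Proximal inference (Miao et al., 2018; Cui et al., 2024) identifies causal effects in the presence of a hidden confounder $U$. The analyst names two proxies $Z$ and $W$, solves an integral equation for a bridge function, and averages the solution. Nesting such equations gives natural effects (Dukes et al., 2023). Bai et al. (2026) recently used three nested equations to identify the effect along one pathway when another mediator is a recanting witness, and developed robust estimators of it.

These methods assume that $U$ accounts for all confounding, that the proxies obey exclusion restrictions given $U$, and that they are complete for $U$. Each assumption concerns a variable that is never seen. In their study of prenatal care and preterm birth, Bai et al. (2026) take marital status for $Z$ and pre-pregnancy hypertension for $W$. A reader may doubt that marital status is unrelated to smoking given $U$, or suspect a confounder that neither proxy measures. The theory offers no way to settle such doubts with data.

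Earlier work relaxes the choice of proxies in several ways. Kummerfeld et al. (2024) and Xie et al. (2024) select proxies by rank constraints within specified linear latent models. Rakshit et al. (2025) require a majority of the candidates to be valid, Yu et al. (2025) a known number, and Jung (2026) a plurality. All retain assumptions on the hidden confounder. One can also test an overidentified bridge equation, but a good fit does not establish validity: Section 5 gives a biased model in which the fit is exact for every parameter value.

More is known for ordinary covariate adjustment. Entner et al. (2013) showed that, under faithfulness, one conditional independence together with one dependence proves that an adjustment set is valid. Huber and Kueck (2022) and Huber et al. (2024) developed related tests for treatment and mediation effects, and Bhattacharya and Nabi (2022) treated the front-door model. The adjustment rules succeed only when the observed covariates remove all confounding. In the proximal model they do not, and there may be no conditional independence among the observed variables at all.

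In this paper we show that the data can certify the proximal formula without any model for the hidden confounder. The certificate is a finite sequence of equations of treatment-bridge type. Theorem 2.1 proves that it is sufficient for total effects, and Theorem 2.2 that it is necessary for discrete data. Theorem 3.1 certifies path-specific effects, and so covers hidden baseline confounding of the mediators as well. Theorem 4.1 turns the argument into a finite-sample confidence set. To our knowledge these are the first results of this kind for nonparametric proximal inference.

Some assumption must remain, since any observed law is compatible with confounding. Ours is a form of faithfulness (Meek, 1995): the mechanisms avoid an exceptional null set. For total effects, only one scalar parameter has to avoid finitely many values. The tools are classical. Our certificates are Kronecker's chains for a matrix pencil (Gantmacher, 1959, Chapter XII), and our finite-dimensional check is the observability test of Hautus (1969).

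## 2 Causal estimand, candidate proxies, and certification

In this section we study $\psi=E\{Y(1)\}$; the other arm is symmetric. We observe $(L,A,Y)$, where $L$ is a vector of covariates measured before the binary treatment $A$.

**Assumption 1 (Baseline variables).** There is a random element $V$, of which $L$ is a function, such that $Y=Y(A)$ and $\{Y(0),Y(1)\}\perp A\mid V$. The propensity $\pi(V)=P(A=1\mid V)$ is bounded away from $0$ and $1$, and $E\{Y(1)^2\}<\infty$.

One may think of $V$ as everything settled before treatment, recorded or not. It may be infinite-dimensional and may contain the potential outcomes. Apart from positivity, Assumption 1 therefore places no limit on confounding. Write $\mu(V)=E\{Y(1)\mid V\}$.

A *candidate* is a pair $(\mathcal Z,\mathcal W)$ of closed subspaces of $L^2(L)$ with $1\in\mathcal Z$. The usual choice takes subvectors $Z,W,X$ of $L$ and sets $\mathcal Z=L^2(Z,X)$ and $\mathcal W=L^2(W,X)$. A *bridge function* is an $h\in\mathcal W$ with

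$$E\{A(Y-h)g\}=0\qquad\text{for all }g\in\mathcal Z. \tag{1}$$

For the usual choice this reads $E\{Y-h(W,X)\mid A=1,Z,X\}=0$. The proximal formula is $\psi=E(h)$. We do not assume that the candidate is valid in any sense.

**Definition 2.1.** A *nudge* is a constant $c$ for which $\pi+c$ is bounded away from $0$ and $1$. The nudged model keeps the law of $\{V,Y(0),Y(1)\}$ and assigns treatment with probability $\pi(V)+c$. Its observed law is $P_c$.

The nudges form an open interval, and they change neither $\psi$ nor the law of $L$. They only index neighbouring models. The analyst sees data from one law.

**Definition 2.2.** A *chain* is a sequence $g_0,\dots,g_k\in\mathcal Z$ such that, with $g_{-1}=g_{k+1}=0$,

$$E\{(Ag_i-g_{i-1})h\}=0\qquad\text{for all }h\in\mathcal W,\quad i=0,\dots,k+1. \tag{2}$$

The candidate is *certified* if the constant function $1$ is a term of some chain.

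Certification is a property of the law of $(L,A)$ and does not involve the outcome. If $g_i=1$, then $g_{i+1}$ is an ordinary treatment bridge function. The chain continues that equation in both directions until it terminates.

**Theorem 2.1.** *Under Assumption 1, suppose that the candidate is certified by a chain with $k+1$ terms. Then it is certified under every nudge, and at least one of the following holds.*

*(a) Equation (1) has a solution under at most $k+1$ nudges.*

*(b) Under every nudge, every solution of (1) satisfies $\psi=E(h)$.*

All proofs are in the supplementary material. The theorem says that a certified candidate which fits the data gives the causal effect, unless the intercept of the propensity takes one of at most $k+1$ values. The idea is that a chain defines a polynomial in the nudge which vanishes wherever (1) is solvable. A polynomial has few roots or is identically zero, and in the second case the bias is zero.

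**Corollary 2.1.** *Consider any causal directed acyclic graph with finite state spaces and any hidden variables, in which $L$ consists of non-descendants of $A$. Fix countably many candidates. For Lebesgue-almost every choice of the conditional probability tables, $\psi=E(h)$ for every certified candidate and each of its bridge functions $h$.*

The analyst need not know the graph, and may search over all assignments of covariates to the roles $Z$, $W$ and $X$. One success suffices, however many other assignments are invalid.

In finite dimensions there is a simple check. Let $z\in\mathbb R^d$ and $w\in\mathbb R^r$ be vectors of functions spanning $\mathcal Z$ and $\mathcal W$, the first coordinate of $z$ being $1$. Put

$$\Gamma_A=E(Azw^\top),\qquad \Gamma_1=E(zw^\top),\qquad \Gamma(s)=\Gamma_A-s\Gamma_1 .$$

The candidate passes the *eigenvalue test* if $\Gamma_1$ has rank $r$ and $\Gamma(s)$ has rank $r$ for every complex $s$.

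**Proposition 2.1.** *If the eigenvalue test is passed, every element of $\mathcal Z$ is a term of a chain. In particular, the candidate is certified.*

When $Z$ has no effect on $A$ given $U$, the rank of $\Gamma(s)$ drops at the latent propensities $s=P(A=1\mid U=u)$. This is an eigenproblem of the kind used by Kuroki and Pearl (2014). The test asks that it have no solution, which indicates that $Z$ moves the treatment beyond what $W$ reflects.

We next show that certification is exactly the right condition. Call a model *stable* for a candidate if (1) is solvable under infinitely many nudges. In a stable model the fit is not an accident of the intercept.

**Theorem 2.2.** *Let $L$ take finitely many values and let $Y$ be binary. Suppose that $P$ admits a bridge function $h$ and is the observed law of a stable model with $0<\mu(V)<1$.*

*(a) If the candidate is certified, every stable model with observed law $P$ has $\psi=E(h)$.*

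*(b) If it is not certified, the stable models with observed law $P$ realize a nondegenerate interval of values of $\psi$. They can be chosen so that $\pi$ depends only on one hidden binary variable $Q$, and (1) remains solvable for almost every choice of the function $\pi(Q)$.*

Without a certificate, then, stability of the bridge equation does not identify $\psi$ by any formula. The alternative models in (b) are generic in the treatment mechanism. We do not claim that they are generic in their other components.

## 3 Certification of path-specific effects

In this section there are ordered mediators $M_1,\dots,M_\tau$, each with finitely many values and at least two. Write $m_{<t}=(m_1,\dots,m_{t-1})$.

**Assumption 2 (Structural equations).** The variables $A,M_1,\dots,M_\tau,Y$ are generated in this order from $V$, the preceding variables and errors that are independent of each other and of $V$. The covariates $L$ are a function of $V$.

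Let $p_0(a\mid V)$ and $p_t(m_t\mid a,m_{<t},V)$ be the treatment and mediator mechanisms, and let $\mu(a,m,V)$ be the mean outcome, assumed square-integrable. Fix treatment levels $a_0,\dots,a_\tau$. Generate $M_t$ under treatment $a_{t-1}$ and $Y$ under treatment $a_\tau$, passing the resulting mediator values forward. The mean of this nested counterfactual is

$$\psi=E\Big\{\sum_{m}\mu(a_\tau,m,V)\prod_{t=1}^{\tau}p_t(m_t\mid a_{t-1},m_{<t},V)\Big\}. \tag{3}$$

Path-specific effects are differences of such means (Avin et al., 2005; Miles et al., 2020). The estimand of Bai et al. (2026) has $\tau=2$ and $(a_0,a_1,a_2)=(1,0,1)$. As before, $V$ may confound every pair of variables.

To say what "almost every" means, we fix the law of $V$ and the function $\mu$, and let the other mechanisms vary.

**Assumption 3 (Family of mechanisms).** For each $t=0,\dots,\tau$ there is a finite-dimensional space $\mathcal L_t$ of bounded functions of $V$ that contains the constants. The mechanism $p_t$ ranges over all probability kernels, bounded away from zero, whose entries belong to $\mathcal L_t$. It may be required not to depend on specified arguments among $a,m_1,\dots,m_{t-1}$.

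The parameter $\theta=(p_0,\dots,p_\tau)$ then ranges over an open subset of a finite-dimensional affine space. In a graph with finite state spaces, $\mathcal L_t$ consists of all functions of the baseline parents of the $t$th variable. The analyst need not know $\mathcal L_t$.

Choose a candidate $(\mathcal Z_t,\mathcal W_t)$ for each stage $t=0,\dots,\tau$. For given $t$ and $m=(m_1,\dots,m_t)$, put $B_0=I(A=a_t)$ and $B_j=I(M_j=m_j)$. The nested bridge equations ask for $h_t(m)\in\mathcal W_t$ with

$$E\big[B_0\cdots B_t\,\{h_{t+1}(M_1,\dots,M_{t+1})-h_t(m)\}\,g\big]=0\qquad\text{for all }g\in\mathcal Z_t, \tag{4}$$

where $h_{\tau+1}$ stands for $Y$. With the usual spaces at every stage, these are the outcome bridge equations of Bai et al. (2026).

**Definition 3.1.** The nested candidate is *certified* if the following hold for every $t$ and $m$.

(i) For each $j=0,\dots,t$, the terms of the chains defined by
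$$E\{B_0\cdots B_{j-1}(B_jg_i-g_{i-1})h\}=0\qquad\text{for all }h\in\mathcal W_t$$
are dense in $\mathcal Z_t$.

(ii) No nonzero element of $\mathcal W_t$ is orthogonal to $\mathcal Z_t$.

Both conditions concern only the law of $(L,A,M_1,\dots,M_\tau)$. In finite dimensions they follow from the eigenvalue test, applied for each $t,m,j$ to the matrices

$$E\{B_0\cdots B_{j-1}(B_j-s)z_tw_t^\top\}. \tag{5}$$

**Theorem 3.1.** *Under Assumptions 2 and 3, the following holds for Lebesgue-almost every $\theta$. If the nested candidate is certified and $h_\tau,\dots,h_0$ solve (4), then $\psi=E(h_0)$. One exceptional null set serves for all regimes and any countable list of candidates.*

The proof first removes the weights $B_t,\dots,B_0$ one at a time, showing that $h_t$ would also solve the equation of an experiment that randomized treatment and mediators. It then shows that $h_t$ is unchanged under all mechanisms in the family. This includes the cross-world combination in (3), which is never observed.

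The next result shows that the hypotheses hold in a natural design. Let $U$ be a parent of all other variables. Let $Z_0\to A$, let $Z_t\to M_t$ for $t\ge1$, and let $W\to Y$. Include all forward arrows among $A,M_1,\dots,M_\tau,Y$ and no others. All state spaces are finite.

**Proposition 3.1.** *Suppose that $U$ and $W$ have $r$ levels and each $Z_t$ has at least $r+1$ levels. Let $\mathcal W_t$ be all functions of $W$, and $\mathcal Z_t$ all functions of $(Z_0,\dots,Z_t)$. For almost every choice of the conditional probability tables, equations (4) are solvable and all matrices (5) pass the eigenvalue test.*

For $\tau=0$ this is the standard proximal model. Identification under the usual assumptions needs $r$ levels of $Z$. With one more level, the conclusion can be checked from the data.

For mediation, the arrows $Z_t\to M_t$ cannot simply be dropped. Let $G$ be the graph of Bai et al. (2026, Figure 1(c)). This is the graph above with $\tau=2$ and with $Z_1,Z_2$ deleted. Take $M_2$ and $Y$ binary and the regime $(1,0,1)$. Let $G'$ add a hidden binary root $U'$ with arrows into $M_2$ and $Y$.

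**Proposition 3.2.** *Any measurable rule based on the observed law that returns the correct $\psi$ on a set of $G$-parameters of positive measure returns a wrong value on a set of $G'$-parameters of positive measure.*

Thus the exclusion of $Z$ from the mediators, which the existing theory imposes, is also what makes its conclusion impossible to check.

## 4 Estimation and finite-sample inference

In this section we have $n$ independent observations and a finite list of candidates, each given by bounded feature vectors. For a pair of matrices $(\Gamma_A,\Gamma_1)$, define the *margin* as the minimum of $\|(s_0\Gamma_A-s_1\Gamma_1)\beta\|$ over complex unit vectors $(s_0,s_1)$ and $\beta$. It is positive exactly when the eigenvalue test is passed.

**Algorithm 1 (Certified proximal estimation).**

1. For each candidate, compute the sample margins of all matrices (5).
2. Solve the sample versions of (4) by least squares, for $t=\tau,\dots,0$.
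3. Accept the candidate if all margins exceed $n^{-1/4}$ and all residual moment vectors have norm below $n^{-1/4}$.
4. Report the sample mean $\hat\psi$ of $\hat h_0$ for the first accepted candidate. If there is none, report no estimate.

**Proposition 4.1.** *Let $E(Y^2)<\infty$ and let $\theta$ lie outside the null set of Theorem 3.1. If some candidate has positive margins and solves (4), then $\sqrt n(\hat\psi-\psi)$ converges to a centered normal law. Otherwise no estimate is reported, with probability tending to one.*

This convergence is pointwise. Procedures based on faithfulness cannot be uniformly consistent, because the parameter may lie close to the exceptional set (Robins et al., 2003). Silva and Evans (2016) address this for covariate adjustment by bounding the violations of faithfulness. For total effects we can instead control the measure of the set of intercepts that cause trouble.

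Suppose that $Y\in[0,1]$ and that all features are bounded by one in absolute value. For one candidate, let $\gamma_A=E(AzY)$ and $\vartheta=(\Gamma_A,\Gamma_1,\gamma_A)$. The unknown vector $E\{zY(1)\}$ has first coordinate $\psi$. For a trial value $\gamma\in\mathbb R^d$ of this vector, put

$$\Delta(s)=\operatorname{vol}\big[\,\Gamma_A-s\Gamma_1,\ \gamma_A-s\gamma\,\big],\qquad \operatorname{vol}N=\det(N^\top N)^{1/2}.$$

The value $\Delta(0)$ is observable and measures the lack of fit of (1). For $\delta\in(0,1]$, let

$$I_\delta(\vartheta)=\big\{\gamma_{(1)}:\ \Delta(s)\le(1+|s|/\delta)^{r+1}\Delta(0)\text{ for all real }s\big\},$$

where $\gamma_{(1)}$ is the first coordinate. Index the candidates by $\nu$. Let $\hat\vartheta_\nu$ be their sample moments, $q$ the total number of these moments, and $\lambda_n=\{2\log(2q/\alpha)/n\}^{1/2}$. Define

$$\mathrm{CS}_n=\bigcap_\nu\ \bigcup_{\|\vartheta'-\hat\vartheta_\nu\|_\infty\le\lambda_n}I_\delta(\vartheta').$$

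**Theorem 4.1.** *Let Assumption 1 hold.*

*(a) There is a set of at most $R=\sum_\nu(r_\nu+1)$ numbers, not depending on $n$, $\alpha$ or $\delta$, such that $P_c(\psi\in\mathrm{CS}_n)\ge1-\alpha$ for every $n$ and every nudge $c$ at distance at least $\delta$ from that set.*

*(b) If some candidate passes the eigenvalue test and $\ell=\min_\beta\|\gamma_A-\Gamma_A\beta\|$, then with probability tending to one*
$$\operatorname{diam}\mathrm{CS}_n\le C\delta^{-(r+1)}\{\ell+O_p(n^{-1/2})\},$$
*where $C$ depends only on that candidate's $(\Gamma_A,\Gamma_1)$.*

Part (a) requires no candidate to be valid, strong or certified. If the intercept has a density bounded by $\bar f$, the average coverage is at least $1-\alpha-2\delta R\bar f$, whatever the confounding. Part (b) gives the parametric rate when a bridge function exists. It also shows that a small lack of fit causes only a proportional loss of precision.

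## 5 Analytic examples

**Example 1 (Covariate adjustment).** Take $\mathcal W=L^2(X)$ and $\mathcal Z=L^2(Z,X)$. Equation (1) says that $E(Y\mid A=1,Z,X)$ does not depend on $Z$. Let $e=P(A=1\mid Z,X)$ and $\bar e=E(e\mid X)$, and suppose that $v=\operatorname{var}(e\mid X)$ is bounded away from zero. Then

$$g_0=\bar e-\bar e^{\,2}g_2,\qquad g_1=1,\qquad g_2=(e-\bar e)/v$$

is a chain. Theorem 2.1 gives a version for means of the rule of Entner et al. (2013).

**Example 2 (A continuous confounder).** Let $U$ be arbitrary and $W\perp(Z,A)\mid U$. Let $Z=(Z^*,\xi)$, where $\xi$ is a fair random sign independent of $(U,Z^*)$, and let $P(A=1\mid U,Z)=e(U)+f(U)\xi$ with $f$ nowhere zero. Write $\phi^\sharp$ for a square-integrable function of $Z^*$ with $E(\phi^\sharp\mid U)=\phi(U)$. If the three functions below exist, then

$$g_0=e^\sharp-\xi\,(e^2/f)^\sharp,\qquad g_1=1,\qquad g_2=\xi\,(1/f)^\sharp$$

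satisfies $E(Ag_i-g_{i-1}\mid U)=0$ for $i=0,\dots,3$. It is therefore a chain for $\mathcal Z=L^2(Z)$ and $\mathcal W=L^2(W)$. In this model, certification follows from existence conditions of the usual bridge type.

**Example 3 (A perfect fit without a certificate).** Let $Z$ and $W$ be conditionally independent, full-rank measurements of a finite-valued $U$. Let $A$ and $Y$ depend on $U$ and on an independent hidden variable $U'$, but not on $Z$ or $W$. Equation (1) is then solvable however many levels $Z$ has. Yet

$$E(h)-\psi=E\{\operatorname{cov}(\pi,\mu\mid U)/E(\pi\mid U)\},$$

which is generally nonzero. No certificate exists: the vector $E(z\mid U=u)$ has first coordinate $1$ and lies in the range of $\Gamma(s)$ for all but finitely many $s$ (see Lemma S2).

**Example 4 (An exceptional nudge).** Let $\mathcal W$ be the constants and $\mathcal Z=L^2(Z)$. Suppose that $Z\perp U'$, that $\mu$ depends only on $U'$, and that $\pi=f_1(Z)f_2(U')$ with $f_1$ nonconstant and $\operatorname{cov}(f_2,\mu)\neq0$. The candidate is certified. Under $P_c$,

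$$E(Y\mid A=1,Z)=\frac{f_1(Z)E(f_2\mu)+cE(\mu)}{f_1(Z)E(f_2)+c}.$$

This is constant in $Z$ only at $c=0$, where the formula is biased. So the exceptions in Theorem 2.1 do occur, and a multiplicative propensity is one way to produce them.

## 6 Implications for data analysis

We have not reanalyzed the natality data of Bai et al. (2026), but the results show what a checkable analysis would need. If marital status and hypertension are both coded as binary and are associated within covariate strata, then $\Gamma(s)$ is square and generically invertible, and no nonzero chain exists. Certifying the total effect requires a treatment proxy with at least three levels. For the effect through preeclampsia, Proposition 3.2 shows that refining the existing proxies is not enough. Proposition 3.1 suggests adding baseline variables that shift smoking and preeclampsia.

Several limitations remain. The covariates must precede treatment. Genericity is an assumption, and Example 4 shows that it deserves scrutiny when the propensity is close to multiplicative. In infinite dimensions our conditions are properties of the observed law, but we do not provide tests of them; see Canay et al. (2013) for related obstacles. In Section 3 the hidden variables are baseline variables that can enter a mechanism under both treatments, so hidden recanting witnesses are not covered. The necessary and sufficient criterion and the finite-sample guarantee are proved for total effects only.

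## Supplementary material

### S1 Proofs of Theorem 2.1 and Corollary 2.1

Let $\omega$ and $\rho$ be bounded functions of $V$. Call $g_0,\dots,g_k\in\mathcal Z$ an $(\omega,\rho)$-chain if $E\{\omega(\rho g_i-g_{i-1})h\}=0$ for all $h\in\mathcal W$ and $i=0,\dots,k+1$. Equivalently, the polynomial $g(s)=\sum_is^ig_i$ satisfies

$$E\{\omega(\rho-s)g(s)h\}=0\qquad\text{for all }s\in\mathbb R,\ h\in\mathcal W. \tag{S1}$$

Let $\mathcal C(\omega,\rho)$ be the set of all terms of all such chains. Solutions of (S1) can be added, scaled and multiplied by powers of $s$. Any two coefficients can thus be moved to the same position and added, so $\mathcal C(\omega,\rho)$ is a linear space.

If $g(s)$ solves (S1) for $\rho$, then $g(s-c)$ solves it for $\rho+c$, and the two polynomials have the same span of coefficients. Hence

$$\mathcal C(\omega,\rho+c)=\mathcal C(\omega,\rho). \tag{S2}$$

Fix $y\in L^2(V)$. Say that $h\in\mathcal W$ *solves the equation with weight* $\varpi$ if $E\{\varpi(y-h)g\}=0$ for all $g\in\mathcal Z$.

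**Lemma S1.** *Let $g_0,\dots,g_k$ be an $(\omega,\rho)$-chain. Either the equation with weight $\omega(\rho+c)$ is solvable for at most $k+1$ real numbers $c$, or, for every $c$, each of its solutions satisfies $E\{\omega(y-h)g_i\}=0$ for all $i$.*

*Proof.* The function $\Phi(s)=E\{\omega(\rho-s)g(s)y\}$ is a polynomial of degree at most $k+1$. Suppose that $h$ solves the equation with weight $\omega(\rho+c)$. Testing it against $g(-c)$ and using (S1) gives

$$\Phi(-c)=E\{\omega(\rho+c)g(-c)h\}=0 .$$

If $\Phi$ is not identically zero, this happens for at most $k+1$ values of $c$.

If $\Phi\equiv0$, then (S1) gives $E\{\omega(\rho-s)g(s)(y-h)\}=0$ for all $s$. Also $E\{\omega(\rho+c)g(s)(y-h)\}=0$, because $g(s)\in\mathcal Z$. Subtracting,

$$(s+c)\,E\{\omega\,g(s)(y-h)\}=0\qquad\text{for all }s.$$

The second factor is therefore the zero polynomial, and all its coefficients vanish. ∎

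*Proof of Theorem 2.1.* Elements of $\mathcal Z$ and $\mathcal W$ are functions of $V$. So under $P_c$ the chains of Definition 2.2 are the $(1,\pi+c)$-chains, and (1) is the equation with weight $\pi+c$ and $y=\mu$. By (S2), certification does not depend on $c$. Apply Lemma S1 with $\omega=1$ and $\rho=\pi$. In its second alternative, the term $g_i=1$ gives $E(h)=E(\mu)=\psi$. ∎

*Proof of Corollary 2.1.* Let $V$ consist of the non-descendants of $A$. Fix a candidate and consider the strictly positive tables for which it is certified and has a bridge function with $E(h)\ne\psi$. For each chain length this set is semialgebraic, so the whole set is measurable. Adding $c$ to every entry $P(A=1\mid\text{parents})$ is a nudge. By Theorem 2.1, the set meets each line in this direction in finitely many points. It is null by Fubini's theorem. Take the union over candidates. ∎

### S2 Proofs of Proposition 2.1 and Theorem 2.2

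Represent elements of $\mathcal Z$ by coefficient vectors in $\mathbb R^d$. Chains then correspond to polynomial vectors with $g(s)^\top\Gamma(s)\equiv0$. Let $\mathcal C\subset\mathbb R^d$ be the space of their coefficients, and let

$$\mathcal B=\{b\in\mathbb R^d:\ b\in\operatorname{range}\Gamma(s)\text{ for all but finitely many real }s\}.$$

**Lemma S2.** *We have $\mathcal C^\perp=\mathcal B$. If the eigenvalue test is passed, then $\mathcal B=\{0\}$.*

*Proof.* If $b\in\mathcal B$, then for each chain the polynomial $g(s)^\top b$ has infinitely many roots. It vanishes identically, so $b\perp\mathcal C$.

Conversely, the left kernel of $\Gamma(s)$ over the field of rational functions has a basis of polynomial vectors. For all but finitely many $s$, their values span the left kernel of the numerical matrix $\Gamma(s)$. A vector orthogonal to $\mathcal C$ is orthogonal to these values, and so lies in $\mathcal B$.

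Now let the test be passed and let $b\in\mathcal B$. By Cramer's rule, $\Gamma(s)\beta(s)=b$ for a vector $\beta(s)$ of rational functions, and this identity extends to complex $s$. At each complex $s_0$, some $r$ rows of $\Gamma(s_0)$ form an invertible matrix, so $\beta$ has no pole there. Thus $\beta$ is a polynomial. Since $\Gamma(s)/s\to-\Gamma_1$, which has rank $r$, we have $\beta(s)\to0$ as $s\to\infty$. Hence $\beta\equiv0$ and $b=0$. ∎

Proposition 2.1 follows at once. The same proof applies to the matrices (5) and gives Definition 3.1(i). Condition (ii) there follows from the rank of $E(z_tw_t^\top)$, which is part of the test for $j=0$.

*Proof of Theorem 2.2.* In a stable model, alternative (a) of Theorem 2.1 fails, so alternative (b) holds. This proves part (a).

For part (b), let $z$ be a basis of $\mathcal Z$. Since $1$ is not a term of a chain, Lemma S2 gives $b\in\mathcal B$ with first coordinate $b_{(1)}\neq0$. The function $\tilde b(L)=z^\top\{E(zz^\top)\}^{-1}b$ satisfies $E(z\tilde b)=b$.

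In the given stable model, put $\gamma_A=E(AzY)$ and $\gamma=E\{zY(1)\}$. Let $r_0$ be the maximal rank of $\Gamma(s)$, which is attained at all but finitely many $s$. By stability, $\gamma_A-s\gamma\in\operatorname{range}\Gamma(s)$ for infinitely many $s$. So all minors of order $r_0+1$ of $[\Gamma(s),\gamma_A-s\gamma]$ vanish identically, and this inclusion holds whenever $\Gamma(s)$ has rank $r_0$.

Write $e=P(A=1\mid L)$, $y_A=E(AY\mid L)$ and $y=E\{Y(1)\mid L\}$. By hypothesis,

$$0<y_A<e,\qquad 0<y-y_A<1-e. \tag{S3}$$

Take $\eta>0$ and $|\varepsilon|$ small. Build a new model with the same law of $L$, with $V=(L,Q)$ for a binary $Q$, and with $\pi(Q)=\eta+(1-2\eta)Q$. Specify it by

$$P(Q=1\mid L)=\frac{e-\eta}{1-2\eta},\qquad E\{Y(1)\mid L\}=y+\varepsilon\tilde b,\qquad E\{QY(1)\mid L\}=\frac{y_A-\eta(y+\varepsilon\tilde b)}{1-2\eta}.$$

Because $L$ has finitely many values, (S3) shows that these define valid probabilities for small $\eta$ and $\varepsilon$. Draw $Y(0)$ independently of $(Q,Y(1))$ given $L$, with the observed law of $Y$ given $(A=0,L)$.

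The new model has $P(A=1\mid L)=e$ and $E(AY\mid L)=y_A$, so its observed law is $P$. Its value of $\psi$ is shifted by $\varepsilon b_{(1)}$, which fills an interval as $\varepsilon$ varies.

Every nonconstant function of $Q$ is a nonzero multiple of $\pi(Q)-s$ for some $s$. With that function as propensity, (1) is solvable exactly when

$$\gamma_A-s\gamma-s\varepsilon b\in\operatorname{range}\Gamma(s).$$

This holds for all but finitely many $s$. Hence the new model is stable, and (1) is solvable for almost every propensity that is a function of $Q$. ∎

### S3 Proof of Theorem 3.1

We use the fact that projections of Borel subsets of Polish spaces are Lebesgue measurable (Kechris, 1995, Theorem 21.10). The exceptional sets below are such projections. Indeed, $\mathcal Z_t$ and $\mathcal W_t$ are separable, and each set is defined by the existence of countably many functions in these spaces that satisfy Borel conditions jointly with the parameter. Fubini's theorem therefore applies.

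**Lemma S3.** *Fix $y\in L^2(V)$ and a candidate satisfying Definition 3.1(ii). For almost every $(\rho_0,\dots,\rho_t)\in\mathcal L_0\times\dots\times\mathcal L_t$ the following holds. If $\mathcal C(\rho_0\cdots\rho_{j-1},\rho_j)$ is dense in $\mathcal Z$ for every $j\le t$, and $h$ solves the equation with weight $\rho_0\cdots\rho_t$, then $h$ solves the equation with weight $\rho_0'\cdots\rho_t'$ for all $\rho_j'\in\mathcal L_j$.*

*Proof.* Let $\mathcal E_j$ be the set of $(\rho_0,\dots,\rho_j)$ for which $\mathcal C(\rho_0\cdots\rho_{j-1},\rho_j)$ is dense and some $h$ solves the equation with weight $\rho_0\cdots\rho_j$ but not the one with weight $\rho_0\cdots\rho_{j-1}$.

Consider a line $c\mapsto(\rho_0,\dots,\rho_{j-1},\rho_j+c)$ through a point of $\mathcal E_j$. Choose countably many chains at that point whose terms are dense in $\mathcal Z$, and apply Lemma S1 to each. For all but countably many $c$, every solution with weight $\rho_0\cdots\rho_{j-1}(\rho_j+c)$ satisfies $E\{\rho_0\cdots\rho_{j-1}(y-h)g\}=0$ for a dense set of $g$, and hence for all $g\in\mathcal Z$. So the line meets $\mathcal E_j$ in a countable set, and $\mathcal E_j$ is null.

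Outside these null sets we may remove the factors $\rho_t,\dots,\rho_0$ in turn. Thus any $h$ as in the statement solves the equation with weight $1$. By (ii), that equation has at most one solution. If it has none, there is nothing to prove. Otherwise $h=h^*$, where $h^*$ does not depend on $(\rho_0,\dots,\rho_t)$.

For $g\in\mathcal Z$, the map

$$(\rho_0',\dots,\rho_t')\mapsto E\{\rho_0'\cdots\rho_t'(y-h^*)g\}$$

is a polynomial on a finite-dimensional space. If it is identically zero for every $g$, the conclusion holds. If it is nonzero for some $g$, then $h^*$ solves the equation with weight $\rho_0\cdots\rho_t$ only on the zero set of that polynomial. This set is null, and we discard it. ∎

*Proof of Theorem 3.1.* Given solutions of (4), define

$$y_\tau(m)=\mu(a_\tau,m,V),\qquad y_t(m)=\sum_{m_{t+1}}p_{t+1}(m_{t+1}\mid a_t,m,V)\,h_{t+1}(m,m_{t+1})\quad(t<\tau).$$

For given $t$ and $m$, put $\rho_0=p_0(a_t\mid V)$ and $\rho_j=p_j(m_j\mid a_t,m_{<j},V)$. Conditioning on $V$ shows that (4) is the equation with weight $\rho_0\cdots\rho_t$ and $y=y_t(m)$. It also shows that the chains in Definition 3.1(i) are the $(\rho_0\cdots\rho_{j-1},\rho_j)$-chains.

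We claim that for almost every $\theta$ at which the candidate is certified, all solutions of (4) satisfy

$$E\big[\rho_0'\cdots\rho_t'\{y_t(m)-h_t(m)\}g\big]=0\qquad\text{for all }m,\ g\in\mathcal Z_t,\ \rho'_j\in\mathcal L_j, \tag{S4}$$

at every stage $t$.

Let $\mathcal F_t$ be the set of certified $\theta$ for which some solution of (4) satisfies (S4) at all stages after $t$ but not at stage $t$. Fix $(p_{t+1},\dots,p_\tau)$ and consider the corresponding section of $\mathcal F_t$.

On this section, (S4) with all $\rho'_j=1$, together with (ii), determines $h_\tau$ from $\mu$. It then determines $h_{\tau-1},\dots,h_{t+1}$ from the fixed mechanisms. Hence $y_t(m)$ is the same function throughout the section, and Lemma S3 applies to it. For each $m$, the map $(p_0,\dots,p_t)\mapsto(\rho_0,\dots,\rho_t)$ is the restriction of an affine surjection onto $\mathcal L_0\times\dots\times\mathcal L_t$, so preimages of null sets are null. The section is therefore null. By Fubini's theorem so is $\mathcal F_t$, which proves the claim.

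Finally, telescoping (3) gives

$$\psi-E(h_0)=\sum_{t=0}^{\tau}\ \sum_{m_1,\dots,m_t}E\Big[\{y_t(m)-h_t(m)\}\prod_{j=1}^{t}p_j(m_j\mid a_{j-1},m_{<j},V)\Big].$$

Each term vanishes by (S4) with $g=1$, $\rho_0'=1$ and $\rho_j'=p_j(m_j\mid a_{j-1},m_{<j},V)\in\mathcal L_j$. A countable union of null sets handles all regimes and candidates. ∎

### S4 Proofs of Propositions 3.1 and 3.2

*Proof of Proposition 3.1.* For almost every parameter, the matrix $P(W\mid U)$ is invertible. Given $h_{t+1}$, we can then choose a function $h_t(m)$ of $W$ with

$$E\{h_t(m)\mid U\}=E(h_{t+1}\mid U,A=a_t,M_1=m_1,\dots,M_t=m_t).$$

Given $U$, the variable $W$ is independent of $(A,M_1,\dots,M_t)$. Given $(U,A,M_1,\dots,M_t)$, the vector $(Z_0,\dots,Z_t)$ is independent of $(W,M_{t+1})$, where $M_{\tau+1}=Y$. These two facts give (4).

For the eigenvalue test it suffices to use the rows of (5) given by the indicators of the levels of $Z_j$. Given $U$, the variable $Z_j$ is independent of $(W,A,M_1,\dots,M_{j-1})$. These rows therefore form the matrix $(K_A-sK_1)F$, where

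$$K_1(z,u)=P(z\mid u),\qquad K_A(z,u)=P(z\mid u)\,P(B_j=1\mid B_0\cdots B_{j-1}=1,z,u),$$

and $F(u,w)=P(U=u,B_0\cdots B_{j-1}=1)P(w\mid u)$ is invertible.

Let $d\ge r+1$ be the number of levels of $Z_j$. The complex pairs of $d\times r$ matrices that fail the test form an algebraic set, since failure is the existence of projective points $(s_0:s_1)$ and $\beta$ with $(s_0K_A-s_1K_1)\beta=0$. This set is proper. Indeed, the pair with the identity in rows $1,\dots,r$ of $K_A$ and in rows $2,\dots,r+1$ of $K_1$, and zeros elsewhere, passes the test. So the real failing pairs form a null set.

Failure is unaffected by multiplying corresponding columns of $K_A$ and $K_1$ by the same positive number. The two probability tables above, together with these $r$ scale factors, are smooth coordinates on an open set of pairs. Hence almost every choice of the tables passes. ∎

*Proof of Proposition 3.2.* Summing over $U'$ maps each positive $G'$-parameter to a $G$-parameter with the same observed law. Only the tables of $M_2$ and $Y$ change, and the new table of $M_2$ still does not involve $W$ or $Z_0$. This map $\mathfrak m$ is smooth.

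Every $G$-parameter is the image of a point at which $U'$ has no effect, and $\mathfrak m$ is a submersion at such points. So the preimage under $\mathfrak m$ of a set of positive measure has positive measure.

The difference $\psi_{G'}-\psi_G\circ\mathfrak m$ is a rational function of the $G'$-parameter. To see that it is not identically zero, take parameters close to the following: $U'$ is a fair coin, $Y=U'$, $M_2=U'$ under $A=1$, and $M_2=1$ under $A=0$. Then $\psi_{G'}$ is close to $1/2$ and $\psi_G\circ\mathfrak m$ is close to $1$. The difference is thus nonzero almost everywhere.

On the preimage of the set where the rule is correct for $G$, the rule returns $\psi_G\circ\mathfrak m$. It is therefore wrong almost everywhere on that preimage. ∎

### S5 Proofs of Proposition 4.1 and Theorem 4.1

*Proof of Proposition 4.1.* Margins are Lipschitz functions of finitely many moments, so the sample margins have error $O_p(n^{-1/2})$. A candidate with a zero margin is rejected with probability tending to one.

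If all margins are positive, the coefficient matrices in (4) have full column rank. The least squares coefficients and residuals are then smooth functions of finitely many moments. With probability tending to one, such a candidate is accepted if its population residuals vanish and rejected otherwise.

The algorithm thus settles on the first candidate that satisfies the population conditions, if there is one. Its population value is $\psi$ by Theorem 3.1, and the delta method gives the normal limit. ∎

*Proof of Theorem 4.1.* (a) For one candidate, let

$$N(x)=E\{(\pi-x)\,z\,(w^\top,\mu)\},\qquad F(x)=\det\{N(x)^\top N(x)\}.$$

Under $P_c$, with the true moments and the true $\gamma$, we have $\Delta(s)^2=F(s-c)$. The polynomial $F$ is nonnegative on the real line and has degree at most $2(r+1)$. If it is identically zero, the inequality defining $I_\delta$ holds trivially.

Otherwise, for real $x$, we can write $F(x)=C_0\prod_i|x-\zeta_i|^2$ with at most $r+1$ complex numbers $\zeta_i$. Put the numbers $-\operatorname{Re}\zeta_i$ into the exceptional set. If $c$ is at distance at least $\delta$ from them, then $|c+\zeta_i|\ge\delta$, and so

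$$|s-c-\zeta_i|\le(1+|s|/\delta)\,|c+\zeta_i| .$$

Multiplying over $i$ shows that $\psi\in I_\delta(\vartheta)$ at the true moments. This holds for all candidates at once when $c$ is at distance at least $\delta$ from all their exceptional numbers. By Hoeffding's inequality, all $q$ sample moments are within $\lambda_n$ of their means with probability at least $1-\alpha$. On that event $\psi\in\mathrm{CS}_n$.

(b) Work with a candidate that passes the test, and let $\beta$ attain $\ell$. Since $\Gamma_A$ has rank $r$ and $\gamma_A$ is bounded, $\|\beta\|\le C$. Every $\vartheta'$ used in $\mathrm{CS}_n$ lies within $\varepsilon_n=O_p(n^{-1/2})$ of $\vartheta$.

Take such a $\vartheta'$ and a vector $\gamma$ that satisfies the inequality defining $I_\delta(\vartheta')$. Put

$$e'=\gamma_A'-\Gamma_A'\beta,\qquad b=\gamma-\Gamma_1'\beta,$$

so that $\|e'\|\le\ell+C\varepsilon_n$. A column operation gives

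$$\Delta(s)=\operatorname{vol}\Gamma'(s)\cdot\operatorname{dist}\{e'-sb,\ \operatorname{range}\Gamma'(s)\}. \tag{S5}$$

By Lemma S2, there is a finite set $S$ of nonzero real numbers such that the ranges of $\Gamma(s)$, $s\in S$, intersect only in $0$. The projection onto the range is continuous at matrices of full column rank. Hence, when $\varepsilon_n$ is small enough,

$$\|b\|\le C\sum_{s\in S}\operatorname{dist}\{b,\operatorname{range}\Gamma'(s)\},$$

and $\operatorname{vol}\Gamma'(s)$ is bounded above and away from zero on $S\cup\{0\}$.

By (S5), $\Delta(0)\le C\|e'\|$. The inequality defining $I_\delta$ and (S5) then bound each distance in the last display by $C\delta^{-(r+1)}\|e'\|$. Therefore

$$|\gamma_{(1)}-(\Gamma_1\beta)_{(1)}|\le C\delta^{-(r+1)}(\ell+\varepsilon_n).$$

The centre $(\Gamma_1\beta)_{(1)}$ depends on neither $\vartheta'$ nor $\gamma$, which proves the bound. ∎
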